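\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\nochar}{\diamond}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Check}{\textsc{Check}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Short proofs of the bounds for testing Dyck languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dyck language $D_m$ consists of the balanced strings over $m$ types of parentheses. For $m\ge2$, Fischer, Magniez and Starikovskaya [SODA 2018] showed that membership in $D_m$ can be tested with $\tilde O(n^{2/5+\delta})$ queries for every $\delta>0$, and that $\Omega(n^{1/5})$ queries are needed. The lower bound was recently raised to $\Omega(n^{2/5})$ by Strauss and by Jackman, Palit and Raskhodnikova.

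We give short, self-contained proofs of the upper bound and of the stronger lower bound. Our tester is a single recursive procedure on pairs of blocks. Its analysis rests on one quantity, which is subadditive over the recursion and changes little when an alignment is slightly wrong. Our lower bound hides a single shift in a string whose bits have a slowly varying bias, which makes it unnecessary to track the progress of an adaptive tester.
\end{abstract}

\section{Introduction}
\subsection{Background}
A property tester~\cite{RS,GGR} reads a few characters of a string of length $n$. It has to tell members of a language from strings that differ from every member in more than $\eps n$ positions. Alon et al.~\cite{AKNS} showed that a number of queries independent of $n$ suffices for regular languages and for $D_1$, but not for $D_2$. For $D_m$ with $m\ge2$ and constant $\eps$, Parnas, Ron and Rubinfeld~\cite{PRR} placed the query complexity between $n^{1/11}$ and $n^{2/3}$, up to logarithmic factors. Fischer, Magniez and Starikovskaya~\cite{FMS} improved these bounds to $\Omega(n^{1/5})$ and $\tilde O(n^{2/5+\delta})$. Their lower bound goes through \textsc{Truestring equivalence}, the problem of deciding whether two strings agree once their blanks are erased.

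Two independent papers of 2026, by Strauss~\cite{Strauss} and by Jackman, Palit and Raskhodnikova~\cite{JPR}, prove a lower bound of $\Omega(n^{2/5})$. Strauss also gives a non-adaptive tester with $O(n^{1/2+\delta})$ queries, and reduces the dependence on $\eps$ in the adaptive tester from $\eps^{-\mathrm{poly}(1/\delta)}$ to $\eps^{-O(\log(1/\delta))}$.

\subsection{Motivation and our results}
The exponent $2/5$ is thus settled, but the proofs are involved. The tester of~\cite{FMS} reduces membership to a consistency problem. It solves that problem by a recursion which calls a second recursion, made of three procedures, on approximately located substrings. Strauss first constructs a recursive tester for \textsc{Truestring equivalence}, and then extends it to $D_m$ through the consistency problem. The lower bounds of~\cite{FMS,JPR,Strauss} all have to control how far an adaptive tester can advance from the ends of the strings towards their middle.

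We give simpler proofs on both sides.
\begin{enumerate}
\item For all $m$, $\eps$ and $\delta$, there is an $\eps$-tester for $D_m$ with $\tilde O(\eps^{-O(\log(1/\delta))}n^{2/5+\delta})$ queries (Theorem~\ref{thm:upper} and Corollary~\ref{cor:upper}). This is the main theorem of~\cite{FMS}, with the dependence on $\eps$ obtained in~\cite{Strauss}.
\item For some constant $\eps$, testing \textsc{Truestring equivalence}, or $D_m$ for any $m\ge2$, takes $\Omega(n^{2/5})$ queries (Theorem~\ref{thm:lower}). This is the bound of~\cite{JPR,Strauss}, and it implies the second result of~\cite{FMS}.
\end{enumerate}
The only outside tools are Hoeffding's inequality and other textbook estimates.

\subsection{Overview of the paper}
\paragraph{The algorithm.}
The string between two blocks affects the matching between them only through two integers, its numbers of unmatched closing and opening parentheses. We call two blocks together with two such integers a \emph{task}, and we allow the two blocks to coincide. Cutting the blocks into subblocks splits a task into smaller tasks, whose integers can be estimated by sampling. The tester tries all integers near the estimates, and rejects if all of them fail. The analysis uses the \emph{defect} of a task (Section~\ref{sec:tasks}). Defects are subadditive, are Lipschitz in the two integers, and bound the distance to $D_m$. One induction then covers matching inside a block and matching between blocks (Section~\ref{sec:upper}). We need no tester for $D_1$, no location of substrings, no shifted partitions and no error amplification inside the recursion.

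Several ingredients are borrowed. Estimating excess numbers by sampling, and the sparsity of the graph of matched blocks, come from~\cite{PRR}. From~\cite{FMS} we take the parity condition on matched pairs, the block lengths, and the recursive use of the birthday paradox to serve all guesses of an alignment with the same queries. Birthday sampling against an unknown shift appears earlier in~\cite{PRR,BEK}. Our contribution is the formulation by tasks and defects.

\paragraph{The lower bound.}
In the earlier hard instances the two strings share random bits near their ends. A tester can find aligned positions there and work its way inwards. In our instances (Section~\ref{sec:lower}) the bits near the ends are all zero, and the randomness fades in so slowly that its onset does not reveal the alignment. It then suffices to hide one shift $s$. With $q$ queries, a shift much smaller than $n/\sqrt q$ is statistically invisible, and only $q^2$ shifts can be checked by direct comparison. The two constraints meet at $q\approx n^{2/5}$. The encoding into parentheses and the use of complementary patterns of blanks are from~\cite{FMS}, and randomizing the density of blanks is from~\cite{JPR,Strauss}. The slowly varying bias is the new ingredient.

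\section{Preliminaries}
\subsection{Basic definitions and two facts on matchings}
An \emph{$\eps$-tester} for a language accepts each member with probability at least $2/3$. With probability at least $2/3$, it rejects each input that is \emph{$\eps$-far}, meaning that it differs from every member of the same length in more than an $\eps$ fraction of the positions. Answers are remembered, so a repeated query is free. The notation $\tilde O$ hides powers of $\log n$. A \emph{factor} is a contiguous substring. For intervals of positions, $A<B$ means that $A$ lies entirely to the left of $B$.

Given a string $S$ of parentheses, ignore their types and match them with a stack in the usual way. We call the resulting pairs of positions the \emph{arcs} of $S$, and the unmatched parentheses \emph{excess}. Let $e_0(S)$ and $e_1(S)$ be the numbers of excess opening and excess closing parentheses. Give an opening parenthesis the value $+1$ and a closing one the value $-1$. Then, with empty prefixes and suffixes allowed,
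\begin{equation}\label{eq:excess}
e_0(S)=\max_{S'\text{ suffix of }S}\mathrm{sum}(S'),\qquad
e_1(S)=\max_{S'\text{ prefix of }S}\bigl(-\mathrm{sum}(S')\bigr).
\end{equation}
Two properties of the stack will be used. First, the arcs with both ends in a factor are exactly the arcs of that factor. Second, replacing a factor $G$ by $)^{e_1(G)}\,(^{e_0(G)}$ does not affect the arcs with both ends outside $G$.

Fix an input $T$ of even length $n$. Pairs $(i,j)$ and $(i',j')$ \emph{cross} if $i<i'<j<j'$ or $i'<i<j'<j$. A \emph{matching} is a set of disjoint pairs of positions, no two of which cross. The arcs of any string form a matching. A pair $(i,j)$ with $i<j$ is \emph{legal} if $T[i]$ is opening, $T[j]$ is closing, they have the same type, and $j-i$ is odd. If $T\in D_m$, all arcs of $T$ are legal.

For a set $P$ of positions, let $\loss(P)$ be the least number of positions of $P$ left uncovered by a matching of legal pairs with ends in $P$. Adding or removing one position changes $\loss(P)$ by at most one.

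\begin{lemma}\label{lem:repair}
$T$ is within Hamming distance $\loss(\{1,\dots,n\})$ of $D_m$.
\end{lemma}
\begin{proof}
Take an optimal matching. Group the uncovered positions by the innermost pair enclosing them, with one more group for those that no pair encloses. Every legal pair spans an even number of positions and $n$ is even, so each group has even size. Rewrite each group as $()()\cdots()$, using a single type. This extends the matching to a perfect one, still without crossings, so the new string is in $D_m$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $M$ be a matching and let $A<B$ be intervals. Remove from $M$ all pairs in $A\times B$, and insert any matching contained in $A\times B$ that uses only ends of removed pairs. The result is a matching.
\end{lemma}
\begin{proof}
Suppose that a retained pair $(i,j)$ crosses an inserted pair $(x,y)$. By symmetry, let $i<x<j<y$. Let $(x,y^*)$ and $(x^*,y)$ be the removed pairs containing $x$ and $y$. Since $(i,j)$ does not cross the first, $y^*<j$. Then $x^*<j<y$, and since $(i,j)$ does not cross the second, $x^*<i$. Thus $x^*<i<x$ and $y^*<j<y$. So $(i,j)\in A\times B$, and it was not retained.
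\end{proof}

\subsection{Estimating sums}
\begin{lemma}\label{lem:sample}
Let $A$ be an interval of at most $\ell$ positions, and let $\Delta>0$. A non-adaptive sample of $O((\ell/\Delta)^2\log n)$ positions of $A$ gives estimates of the sums of all factors of $T[A]$. With probability at least $1-n^{-4}$, all of them are within $\Delta/2$ of the truth.
\end{lemma}
\begin{proof}
Draw $t$ independent uniform positions of $A$. Estimate the sum of a factor by $|A|/t$ times the total value of the draws that fall in it. By Hoeffding's inequality, the error exceeds $\Delta/2$ with probability at most $2\exp(-t\Delta^2/8\ell^2)$. Take a union bound over the at most $n^2$ factors.
\end{proof}

\subsection{Tasks and their defects}\label{sec:tasks}
Fix powers of two $\ell_0\ge\ell_1\ge\dots\ge\ell_h=1$ with $\ell_0\ge n$, and put $K_k=\ell_k/\ell_{k+1}$. The \emph{blocks of level $k$} are obtained by cutting $\{1,\dots,n\}$ into consecutive intervals of length $\ell_k$, the last possibly shorter. A block of level $k<h$ is the union of at most $K_k$ blocks of level $k+1$, its \emph{subblocks}.

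\begin{definition}[Task]
A \emph{task of level $k$} is a tuple $\tau=(A,B,a,b)$, where $A\le B$ are blocks of level $k$ and $a,b\ge0$ are integers. If $A<B$, its \emph{frame} is the string
\[ T[A]\;\;)^a\;(^b\;\;T[B]. \]
If $A=B$, the task is \emph{diagonal}; we then require $a=b=0$, and the frame is $T[A]$. We write $M(\tau)$ for the set of arcs of the frame that start in $A$ and end in $B$, viewed as pairs of positions of $T$.
\end{definition}

The only task of level $0$ is the \emph{root} $\tau_0$, and $M(\tau_0)$ consists of all arcs of $T$. For $A<B$ the set $M(\tau)$ is explicit. Let $x_1>x_2>\cdots$ be the positions of the excess opening parentheses of $T[A]$, and $y_1<y_2<\cdots$ those of the excess closing parentheses of $T[B]$. Then
\begin{equation}\label{eq:ladder}
M(\tau)=\{(x_{a+i},y_{b+i}):1\le i\le t\},\qquad t=\min\{e_0(T[A])-a,\ e_1(T[B])-b\}.
\end{equation}

A task $\tau$ of level $k<h$ has one \emph{child} for each pair $A'\le B'$, where $A'$ is a subblock of $A$ and $B'$ is a subblock of $B$. This child is
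\[ \tau'=(A',B',e_1(G),e_0(G)), \]
where $G$ is the part of the frame of $\tau$ strictly between $A'$ and $B'$ (empty if $A'=B'$). The two properties of the stack give $M(\tau')=M(\tau)\cap(A'\times B')$. So the children partition $M(\tau)$. Call a task \emph{nonempty} if it has an arc.

\begin{lemma}\label{lem:sparse}
A task of level $k<h$ has at most $3K_k$ children that are diagonal or nonempty.
\end{lemma}
\begin{proof}
At most $K_k$ children are diagonal. Consider a nonempty child with $A'<B'$. Either $B'$ is the rightmost subblock reached by an arc of $M(\tau)$ from $A'$, or $A'$ is the leftmost subblock from which such an arc reaches $B'$, for otherwise two arcs would cross. Each alternative accounts for at most $K_k$ children.
\end{proof}

\begin{definition}[Defect]
If $\tau$ is not diagonal, its \emph{defect} $d(\tau)$ is the loss of the set of ends of $M(\tau)$. If $\tau$ is diagonal, $d(\tau)$ is the sum of the defects of its children, which is $0$ at level $h$.
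\end{definition}

Clearly $d(\tau)\le2|M(\tau)|$. The next lemma contains everything else that we need about defects.

\begin{lemma}\label{lem:defect}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $A<B$, changing $a$ or $b$ by one changes $d(A,B,a,b)$ by at most two.
\item The defect of a task of level $k<h$ is at most the sum of the defects of its children.
\item $T$ is within Hamming distance $d(\tau_0)+e_0(T)+e_1(T)$ of $D_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Use~\eqref{eq:ladder}. Increasing $a$ by one leaves an empty task empty. For a nonempty task, it removes the end $x_{a+1}$, and either adds $x_{a+t+1}$ or removes $y_{b+t}$. The case of $b$ is symmetric.

For the other parts, to \emph{rematch} a non-diagonal task $\tau'=(A',B',a',b')$ is to replace $M(\tau')$ by an optimal matching of legal pairs on its ends. The new pairs lie in $A'\times B'$ and leave $d(\tau')$ of the ends uncovered.

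(b) For diagonal tasks this is the definition. Otherwise, start from $M(\tau)$ and rematch the children one at a time. Their sets $A'\times B'$ are disjoint, so Lemma~\ref{lem:exchange} applies at each step. We end with a matching of legal pairs that leaves $\sum_{\tau'} d(\tau')$ ends of $M(\tau)$ uncovered.

(c) Unfolding the definition, $d(\tau_0)$ is the total defect of the non-diagonal children of diagonal tasks. The sets $A'\times B'$ of these children partition the pairs $i<j$, and each child consists of all arcs of $T$ in its set. Start from the arcs of $T$ and rematch these children one at a time, again by Lemma~\ref{lem:exchange}. We end with a matching of legal pairs that covers all but $d(\tau_0)+e_0(T)+e_1(T)$ positions. Apply Lemma~\ref{lem:repair}.
\end{proof}

\section{A tester for $D_m$-membership}\label{sec:upper}
\begin{theorem}\label{thm:upper}
For all integers $m,r\ge1$ and all $0<\eps<1$, there is an $\eps$-tester for $D_m$ with query complexity
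\[ 2^{O(r^2)}\,(\eps^{-1}\log n)^{(r+5)/2}\;n^{\frac25\left(1+(3/4)^r\right)}. \]
\end{theorem}

Choosing $r$ gives the statement of~\cite{FMS}.\footnote{The exponent of $\eps$ is misprinted there as a positive number. For the same $r$, the recurrence in their proof gives a factor $\eps^{-\Theta(2^r)}$.}

\begin{corollary}\label{cor:upper}
Fix $0<\delta<1/2$ and let $r=\lceil\log_{3/4}2\delta\rceil$. There is an $\eps$-tester for $D_m$ with query complexity $\tilde O(\eps^{-(r+5)/2}\,n^{2/5+4\delta/5})$.
\end{corollary}

\subsection{The algorithm}
We may assume that $n$ is large and $r\le\log_2n$, since otherwise we can read all of $T$. Let $h=r+2$ and $\ell_h=1$. Obtain the other lengths by rounding up to a power of two:
\[ \ell_0\approx n,\qquad \ell_k\approx n^{\frac45(3/4)^{k-1}}\quad(1\le k\le r+1). \]
Then $K_0^2\le4\sqrt{\ell_1}$, and $K_k^2\le4\sqrt{\ell_k}$ for $1\le k\le r$. Put
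\[ \eps_k=\frac{\eps}{4\cdot12^k},\qquad \Delta_k=\frac{\eps_{k+1}\ell_{k+1}}8,\qquad \rho_k=\min\Bigl\{1,\frac{48\ln n}{\eps_kK_k}\Bigr\}. \]

The following random choices are made once, independently, before any query.
\begin{itemize}
\item Every block of level $k<h$ receives a sample as in Lemma~\ref{lem:sample}, with $\Delta=\Delta_k$. The sample is read only if it is needed.
\item Every pair $A'\le B'$ of blocks of level $1$ is \emph{selected} with probability $\rho_0$.
\item For $1\le k<h$, every block of level $k+1$ is \emph{marked} with probability $\sqrt{\rho_k}$. A pair $A'\le B'$ of this level is \emph{selected} if $A'$ and $B'$ are marked.
\end{itemize}

Let $(A,B,a,b)$ be a task of level $k<h$. If the samples of $A$ and $B$ are accurate, they give the sum of every factor of the frame to within $\Delta_k$. By~\eqref{eq:excess}, they also give $e_0$ and $e_1$ of every such factor to within $\Delta_k$. We denote these estimates by hats. In particular, we have estimates $\hat a',\hat b'$ for each child $(A',B',a',b')$.

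The \emph{candidates} for a non-diagonal child are the tasks $(A',B',a'',b'')$ with $|a''-\hat a'|\le\Delta_k$ and $|b''-\hat b'|\le\Delta_k$. A diagonal child is its own only candidate. Finally, a child of the root is \emph{plausible} if it is diagonal or if, according to the sample of the root,
\[ \min\{\hat e_0(T[A'])-\hat a',\ \hat e_1(T[B'])-\hat b'\}>2\Delta_0. \]
If that sample is accurate, the left side is within $2\Delta_0$ of the number $t$ in~\eqref{eq:ladder}. So a plausible child is diagonal or nonempty, and a child with more than $4\Delta_0$ arcs is plausible.

\begin{algorithm}[ht]
\caption{Tester for $D_m$}\label{alg:main}
Read the sample of the root. Reject if $\hat e_0(T)+\hat e_1(T)>2\Delta_0$; otherwise output $\Check(\tau_0)$.

\medskip
$\Check(\tau)$, for a task $\tau=(A,B,a,b)$ of level $k$:
\begin{enumerate}
\item If $k=h$, read $T[A]$ and $T[B]$. Accept if all arcs in $M(\tau)$ are legal, and reject otherwise.
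\item If $k<h$, read the samples of $A$ and $B$. Consider the children whose pair of blocks is selected and which, if $k=0$, are plausible. Accept if each of them has a candidate that $\Check$ accepts, and reject otherwise.
\end{enumerate}
\end{algorithm}

\subsection{Analysis (proof of Theorem~\ref{thm:upper})}
Call a task of level $k$ \emph{bad} if its defect exceeds $\eps_k\ell_k$, and \emph{very bad} if its defect exceeds $2\eps_k\ell_k$. These notions depend only on $T$.

\begin{lemma}\label{lem:hit}
With probability at least $1-1/n$, every bad task of level less than $h$ has a very bad child whose pair of blocks is selected.
\end{lemma}
\begin{proof}
Fix a bad task $\tau$ of level $k<h$. By Lemma~\ref{lem:sparse}, its children that are not very bad have total defect at most $3K_k\cdot2\eps_{k+1}\ell_{k+1}=\eps_k\ell_k/2$. By Lemma~\ref{lem:defect}(b), the very bad ones have total defect more than $\eps_k\ell_k/2$.

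Take a maximal family of very bad children no two of which share a block, and let $f$ be its size. Every arc of a very bad child has an end in one of the at most $2f$ blocks of the family. There are at most $2f\ell_{k+1}$ such arcs, so the total defect of the very bad children is at most $4f\ell_{k+1}$. Hence $f>\eps_kK_k/8$.

The $f$ pairs are selected independently, each with probability at least $\rho_k$. So all are missed with probability at most $(1-\rho_k)^f\le n^{-6}$. A bad task is nonempty and thus has $a,b<n$. A union bound over the at most $hn^4\le n^5$ bad tasks finishes the proof.
\end{proof}

\paragraph{Correctness.}
There are at most $n^2$ blocks, so all samples are accurate with probability at least $1-n^{-2}$. Assume this, and assume the conclusion of Lemma~\ref{lem:hit}.

Every child is among its own candidates. By induction from level $h$ to level $0$, $\Check$ therefore accepts every task all of whose arcs are legal. If $T\in D_m$, this includes the root, and $e_0(T)=e_1(T)=0$. So $T$ is accepted.

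We show by the same induction that \emph{$\Check$ rejects every bad task}. At level $h$, a task of positive defect consists of one illegal arc, and is rejected. At a level $k<h$, take a very bad child $\tau'$ whose pair is selected. It has more than $\eps_{k+1}\ell_{k+1}=8\Delta_k$ arcs, so it is plausible if $k=0$. Each of its candidates differs from $\tau'$ by at most $2\Delta_k$ in each of the two integers. By Lemma~\ref{lem:defect}(a), each candidate has defect more than
\[ 2\eps_{k+1}\ell_{k+1}-8\Delta_k=\eps_{k+1}\ell_{k+1}. \]
All candidates are thus bad, and are rejected by induction. So the task is rejected.

Now let $T$ be $\eps$-far from $D_m$. If it passes the first line of Algorithm~\ref{alg:main}, then $e_0(T)+e_1(T)\le4\Delta_0\le\eps n/2$. Lemma~\ref{lem:defect}(c) gives $d(\tau_0)>\eps n/2\ge\eps_0\ell_0$. The root is bad, and $T$ is rejected.

\paragraph{Complexity.}
Call a block \emph{active} if it is the root block, a block of a plausible child of the root whose pair is selected, or a marked subblock of an active block of level at least $1$. However many candidates are tried, the algorithm reads only active blocks of level $h$ and samples of active blocks.

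Fix an accurate sample of the root and write $\lambda=\eps^{-1}\log n$. By Lemma~\ref{lem:sparse}, at most $3K_0$ children of the root are plausible. So the expected number of active blocks of level $1$ is at most $6K_0\rho_0=O(\lambda)$. Passing from level $k\ge1$ to level $k+1$ multiplies this expectation by at most $K_k\sqrt{\rho_k}\le2^{O(r)}\sqrt{\lambda K_k}$. At level $k\ge1$ it is therefore at most
\[ 2^{O(r^2)}\lambda^{(k+1)/2}\sqrt{\ell_1/\ell_k}. \]
A sample of level $k$ has size at most $2^{O(r)}\lambda^2K_k^2$. By the bounds on $K_k^2$, the samples of levels $0,\dots,r$ cost at most $2^{O(r^2)}\lambda^{(r+5)/2}\sqrt{\ell_1}$ queries in expectation. All other queries fall inside active blocks of level $r+1$, whose expected total length is at most $2^{O(r^2)}\lambda^{(r+2)/2}\sqrt{\ell_1\ell_{r+1}}$. Since $\sqrt{\ell_1\ell_{r+1}}\le2n^{\frac25(1+(3/4)^r)}$, the expected number of queries obeys the bound of the theorem.

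To get a worst-case bound, stop the algorithm if it exceeds ten times this bound. By Markov's inequality, the total error probability is at most $1/10+1/n+1/n^2<1/3$. \qed

\begin{remark}
The queries can be made in two rounds, as the sample of the root and the random choices determine the active blocks. Taking $r=\lceil\log_{4/3}\log_2n\rceil$ gives query complexity $n^{2/5}(\eps^{-1}\log n)^{O(\log\log n)}$.
\end{remark}

\section{Lower bounds for \textsc{Truestring equivalence} and $D_m$-membership}\label{sec:lower}
The \emph{truestring} of $w\in\{0,1,\nochar\}^n$ is what remains of $w$ when its blanks $\nochar$ are erased. \textsc{Truestring equivalence} is the set of pairs $(w,w')$ of strings of length $n$ with the same truestring.

\begin{theorem}\label{thm:lower}
There is a constant $\eps>0$ such that every $\eps$-tester for \textsc{Truestring equivalence}, and every $\eps$-tester for $D_m$ with $m\ge2$, makes $\Omega(n^{2/5})$ queries.
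\end{theorem}

We use the encoding of~\cite{FMS}. Write down $w$ followed by the reverse of $w'$. Replace each bit $c$ of $w$ by $(_c\,(_c$, each bit $c$ of $w'$ by $)_c\,)_c$, and each blank by $(_0\,)_0$. The result $E(w,w')$ has length $4n$. To cover all even lengths, we may append one more $(_0\,)_0$, which affects nothing below. An equivalent pair is mapped into $D_2$, and a query to $E(w,w')$ costs at most one query to the pair.

Let $L=\lfloor n/6\rfloor$. Define $\phi(i)=\pi i/L$ for $0\le i\le L$, and extend it by $\phi(i)=0$ for $i<0$ and $\phi(i)=\pi$ for $i>L$. Let $(u_i)_{i\in\mathbb Z}$ be independent bits with
\[ \Pr[u_i=1]=\sin^2\phi(i). \]
In particular, $u_i=0$ unless $0<i<L$.

\begin{definition}[The distributions $\cP_s$ and $\cN_s$]
Let $0\le s\le L$. Independently of $u$, choose $z$ uniformly among the strings in $\{0,\nochar\}^{2L}$ with exactly $L-s$ zeros. Let $\bar z$ be $z$ with $0$ and $\nochar$ interchanged. Put
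\[ w=0^L\;u_1\cdots u_L\;0^{2L}\;\nochar^{\,n-4L},\qquad
w'=z\;\;v_{1-s}\cdots v_{2L-s}\;\;\bar z\;\nochar^{\,n-6L}. \]
Under $\cP_s$ we take $v=u$. Under $\cN_s$ we take for $v$ a copy of $u$ independent of $u$ and $z$.
\end{definition}

The truestring of $w'$ is $0^{L-s}v_{1-s}\cdots v_{2L-s}0^{L+s}=0^Lv_1\cdots v_L0^{2L}$. So $\cP_s$ always produces an equivalent pair. Our negative instances come from $\cN_0$.

\begin{lemma}\label{lem:far}
There is a constant $c>0$ such that under $\cN_0$, with probability $1-o(1)$, the string $E(w,w')$ is at distance more than $cn$ from $D_m$ for all $m\ge2$. In that case $(w,w')$ is at distance more than $cn/2$ from every equivalent pair.
\end{lemma}
\begin{proof}
Suppose that changing at most $cn$ characters turns $E(w,w')$ into a member of $D_m$. Delete the changed positions and their partners in that member. Thus, for some set $R$ of at most $2cn$ positions, deleting $R$ from $E(w,w')$ leaves a balanced string.

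Fix $R$, $v$ and $z$. Neither the arcs of the remaining string nor the types of its closing parentheses depend on $u$. So for it to be balanced, each $u_i$ whose encoding avoids $R$ must take a prescribed value. For $L/6\le i\le L/3$ we have $\Pr[u_i=1]\in[1/4,3/4]$. Hence the remaining string is balanced with probability at most $(3/4)^{L/6-1-2cn}$. There are $2^{O(c\log(1/c)\,n)}$ choices of $R$, and for small $c$ a union bound proves the first claim. The second follows since changing one character of the pair changes at most two characters of $E(w,w')$.
\end{proof}

Write $y_j=v_{j-s}$ for $1\le j\le2L$. Each position of the pair is either constant or reveals one of the variables $u_i$, $y_j$, $z_j$, and this correspondence does not depend on $s$. So we may assume that an algorithm queries exactly $q$ distinct variables. Its \emph{transcript} is the sequence of its queries and their answers.

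\begin{lemma}\label{lem:shift}
Let $s,q\le L/4$. The transcripts of a deterministic $q$-query algorithm under $\cN_s$ and under $\cN_0$ are within total variation distance $\pi s\sqrt q/L$.
\end{lemma}
\begin{proof}
We use the Hellinger affinity of two distributions,
\[ \alpha(\mu,\nu)=\sum_x\sqrt{\mu(x)\nu(x)}=1-\frac12\sum_x\bigl(\sqrt{\mu(x)}-\sqrt{\nu(x)}\bigr)^2. \]
By the Cauchy--Schwarz inequality, their total variation distance is at most $\sqrt{2(1-\alpha)}$. Put $\gamma=\pi s/L<1$. We claim that after any history possible under both distributions, the two laws of the next answer have affinity at least $1-\gamma^2/2$.
\begin{itemize}
\item For a query to $u_i$ the two laws are equal.
\item For a query to $y_j$ they are Bernoulli laws with parameters $\sin^2\phi(j-s)$ and $\sin^2\phi(j)$. Their affinity is at least $\cos(\phi(j)-\phi(j-s))\ge1-\gamma^2/2$.
\item Consider a query to $z_j$ after $t$ queries to $z$ have shown $t_0$ zeros. The two probabilities of a zero are $p=\frac{L-s-t_0}{2L-t}$ and $p'=\frac{L-t_0}{2L-t}$. Both lie in $[1/4,3/4]$, where the square root is $1$-Lipschitz. So the affinity is at least $1-(p-p')^2\ge1-(s/L)^2\ge1-\gamma^2/2$.
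\end{itemize}
Summing over the last answer and using induction on $q$, the two laws of the transcript have affinity at least $(1-\gamma^2/2)^q\ge1-q\gamma^2/2$. Their distance is therefore at most $\gamma\sqrt q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $q=\lfloor(L/400)^{2/5}\rfloor$ and $\sigma=10q^2$. For large $n$ both are at most $L/4$. Suppose that either problem has an $\eps$-tester with at most $q$ queries, where $\eps=c/5$. By Lemma~\ref{lem:far}, we obtain a $q$-query algorithm that rejects with probability at most $1/3$ under every $\cP_s$, and with probability at least $2/3-o(1)$ under $\cN_0$.

Fix its random coins. Say that a transcript \emph{hits} $s$ if it queries both $u_i$ and $y_{i+s}$ for some $i$. If it does not hit $s$, the variables it queries have the same joint law under $\cP_s$ and $\cN_s$, so it is equally likely under both. With Lemma~\ref{lem:shift}, this gives for $1\le s\le\sigma$
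\[ \Pr_{\cP_s}[\text{reject}]\ \ge\ \Pr_{\cN_s}[\text{reject and do not hit }s]\ \ge\ \Pr_{\cN_0}[\text{reject}]-\Pr_{\cN_0}[\text{hit }s]-\frac{\pi\sigma\sqrt q}{L}. \]
The last term is $10\pi q^{5/2}/L<1/10$. A transcript hits at most $q^2$ values of $s$, so the average of $\Pr_{\cN_0}[\text{hit }s]$ over $1\le s\le\sigma$ is at most $1/10$. Averaging over $s$ and over the coins yields $1/3\ge2/3-1/5-o(1)$, which is false for large $n$.
\end{proof}

\end{document}
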